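# Neutrino Portal via Loops with Exact Lepton Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeze-out through a one-loop annihilation into neutrinos has been proposed for sub-GeV dark matter (DM) in simplified models. We construct renormalizable, gauge-invariant loop portals in which lepton number and one $Z_2$ keep the DM stable, forbid its tree-level annihilation into neutrinos, and forbid Majorana neutrino masses to all orders. With right-handed neutrinos in the final state, the observed abundance is obtained for DM masses of hundreds of GeV. We prove an optimal bound on the triangle amplitude for any number of mediators with arbitrary mixing. Majorana and Dirac mediators both attain it, and it implies $m<43\,\|\lambda\|Y^2$ GeV, where $\lambda$ and $Y$ are the quartic and Yukawa couplings. For left-handed neutrinos we derive a positive sum rule for the $W\tau\nu$ coupling. It turns the relic density into a lower bound on lepton universality violation that is independent of the Yukawa couplings.

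## I. Introduction

Thermal freeze-out is an economical explanation of the DM abundance, and neutrinos are its least constrained final state. Gauge-invariant models of annihilation into neutrinos have been built with active-sterile mixing [2–4], inert doublets [5] and light right-handed neutrinos [6], and the renormalizable completions have been classified in Ref. [7]. In all of these the annihilation occurs at tree level. Loops through closed channels have been studied as a source of photon lines [8].

Chao [1] pointed out that a loop alone can set the abundance in the neutrino portal. That work gives two sub-GeV examples with a Majorana mediator: Majorana DM annihilating through a box, and real scalar DM annihilating through a triangle. We know of no later development of the mechanism, and two questions remain.

The first is whether a consistent model exists. The Lagrangians of Ref. [1] are not gauge invariant. We also show below that its Majorana DM decays within a fraction of a second, and that its scalar induces a large neutrino mass. The second is how heavy the DM can be. The only available limit is the general unitarity bound of order 100 TeV [9].

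In this paper we answer both questions for scalar DM. We construct complete models with masses from 0.1 to 300 GeV, and find the largest triangle amplitude that any set of mediators can produce. We also show that the left-handed portal must lower the weak coupling of the tau by a calculable minimum amount. The bounds are exact at one loop. Quoted numbers follow from closed formulae and the standard thermal cross section.

Several ingredients are borrowed. Scalar DM carrying lepton number appears at tree level in Ref. [4]. The link between lepton-number-violating annihilation and neutrino mass is known [10]. Loop corrections to meson and tau decays have been used to constrain tree-level portals [11]. The positivity of our sum rule is an analogue of the Ademollo–Gatto theorem [12].

In section II we present the models and their relic density. Section III proves the mass bound. Section IV deals with the neutrino mass and DM stability, and section V with lepton universality. We conclude in section VI.

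## II. Loop-portal

The DM is a complex singlet $\varphi$ with mass $m$ and lepton number $L=1$. It is the only field odd under a $Z_2$, so it is stable. The mediators are complex singlets $\Phi_a$ with $L=1$ and masses $M_a\ge M>m$, and neutral fermions $N_i$ with $L=0$. In the Majorana mass basis, with masses $m_i\ge0$,

$$-\mathcal L_{\rm int}=\tfrac12\lambda_{ab}\,\varphi^2\Phi_a^\dagger\Phi_b^\dagger+y_{\alpha ai}\,\Phi_a\,\overline{\nu_\alpha}N_i+{\rm h.c.},\tag{1}$$

where $\lambda_{ab}$ is symmetric and the $\nu_\alpha$ have a definite chirality. The remaining scalar couplings are quartics that conserve $\varphi$ number.

We consider two gauge-invariant scenarios. In the right-handed (RH) scenario, $\nu$ is the right-handed component of a Dirac neutrino, and every field in Eq. (1) is a singlet. In the left-handed (LH) scenario, $\nu=\nu_{\tau L}$. Following a suggestion in a footnote of Ref. [1], we then introduce a vector-like doublet $\Psi=(\Psi^0,\Psi^-)$, together with singlet fermions $S_j$, all with $L=0$:

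$$-\mathcal L_{\rm LH}=y_a\Phi_a\overline{\ell_\tau}\Psi_R+M_D\overline{\Psi_L}\Psi_R+h_j\overline{\Psi_L}\tilde HS_{jR}+\tfrac12\mu_{jk}\overline{S^c_{jR}}S_{kR}+{\rm h.c.}\tag{2}$$

The $N_i$ are the neutral mass eigenstates, and we define $\theta=|h|v/(\sqrt2M_D)$ with $v=246$ GeV. We omit the coupling $\overline{\Psi_R}\tilde HS_R^c$. It is not generated by running, because a rephasing of $\Psi_R$, $\Phi_a$ and $\varphi$ forbids it when $M_D\to0$.

As in Ref. [13], lepton number supplies a second parity,

$$P=(-1)^{L+3B+2J}Z_2,$$

where $J$ is the spin. The mediators are odd under $P$, and all other fields are even. In a diagram without external mediators, the mediator lines must therefore form loops. The only tree-level link between $\varphi$ and ordinary particles is $|\varphi|^2|H|^2$, which cannot annihilate a $\varphi\varphi$ pair. As in Ref. [1], we take this coupling to be negligible. Conservation of charge, $B$ and $L$ makes $\nu\nu$ the only two-body final state of ordinary particles for $\varphi\varphi$, at any order.

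Consider $\varphi\varphi\to\nu_\alpha(p_1)\nu_\beta(p_2)$ in the center-of-mass frame, with $s=4E^2$ and $E<M$. Let the fermion in the triangle carry momentum $k$, so that the scalars carry $p_1+k$ and $p_2-k$. The chiral projectors select the fermion mass. Since $E<M$, the rotation $k^0=ik_4$ crosses no pole, and after it the two scalar propagators have complex conjugate form. Up to a phase, the amplitude is a chiral spinor product of squared modulus $s$, multiplied by

$$C_{\alpha\beta}=2\sum_{a,b,i}\lambda_{ab}\,y_{\alpha ai}\,y_{\beta bi}\int_k\frac{m_i\,D_aD_b^*}{k^2+m_i^2},\qquad D_a=\frac1{|\mathbf k+\mathbf p_1|^2+M_a^2-(E+ik_4)^2},\tag{3}$$

where $\int_k=\int d^4k/(2\pi)^4$ is Euclidean. The annihilation is $s$-wave, with

$$\sigma v=\frac{\|C\|^2}{16\pi},\qquad\|C\|^2=\sum_{\alpha\beta}|C_{\alpha\beta}|^2.\tag{4}$$

Feynman parameters give $\int_k|D_a|^2/(k^2+\mu^2)=I(M_a,\mu)/16\pi^2$, where

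$$I(M,\mu)=\int_0^1\!du\int_0^1\!dx\,\frac{u}{uM^2+(1-u)\mu^2-u^2x(1-x)s}.\tag{5}$$

For equal masses this is the familiar triangle function, $I(M,M)=\arcsin^2r/(2r^2M^2)$ with $r=E/M$. One scalar and one fermion of mass $m_N=M$, with Yukawa coupling $Y$, thus give

$$C=\frac{\lambda Y^2}{16\pi^2M}\,\frac{\arcsin^2r}{r^2}.\tag{6}$$

In the LH scenario with a single light $S$, we show in section V that $Y=y\theta/\sqrt{1+\theta^2}$.

The total density $n_\varphi+n_{\varphi^\dagger}$ obeys the usual Boltzmann equation with cross section $\sigma v/2$. Rescaled to $\Omega h^2=0.12$, the thermal value of Ref. [14] is $2.0\,\xi\times10^{-26}\,{\rm cm^3/s}$. Here $\xi\simeq1$ above 10 GeV, and $1\lesssim\xi\lesssim2.5$ at the lower masses considered. The abundance therefore requires

$$\|C\|=C_{\rm th}=\frac{\sqrt\xi}{2.4\ {\rm TeV}}.\tag{7}$$

We set $E=m$, neglecting corrections of order $T/m$. Equation (6) becomes $\lambda Y^2/(128M)$ for $M=\sqrt2m$, and $\lambda Y^2/(144M)$ for $M=2m$. Hence

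$$m=\frac{\lambda Y^2}{\sqrt\xi}\times\begin{cases}13.3\ {\rm GeV},&M=\sqrt2\,m,\\ 8.3\ {\rm GeV},&M=2m.\end{cases}\tag{8}$$

Table I lists four solutions.

| Scenario | $m$ (GeV) | $M=m_N$ (GeV) | $\lambda$ | $Y^2$ | $\delta$ |
|---|---|---|---|---|---|
| LH | 0.1 | 0.2 | 1 | 0.019 | $0.9\times10^{-3}$ |
| LH | 1 | 2 | 4 | 0.047 | $1.6\times10^{-3}$ |
| RH | 100 | 141 | 2 | 3.8 | 0 |
| RH | 300 | 424 | 4 | 5.7 | 0 |

*Table I. Solutions of Eq. (8). The LH points use the conservative value $\xi=2.5$, with $M_D=1$ TeV and $\theta=0.2$, so that $y=0.7$ and $1.1$. The last column is the universality violation of section V.*

For the other quartics we take $\frac12\lambda_0(|\varphi|^4+|\Phi|^4)+\lambda'|\varphi|^2|\Phi|^2$, with $\lambda_0=0.6\lambda$ and $\lambda'=0.5\lambda$. The potential is stable because $\lambda_0+\lambda'>\lambda$. The largest eigenvalue of the scalar scattering matrix is $\lambda'+2\lambda\le10$, below the unitarity limit $8\pi$.

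The loop must dominate the forbidden channels $\varphi\varphi\to\Phi\Phi$ and $\varphi\varphi^\dagger\to\Phi\Phi^\dagger$ [15]. Their inverse processes have $\sigma v=\lambda^2\beta/(16\pi M^2)$ and $\lambda'^2\beta/(32\pi M^2)$, where $\beta=\sqrt{1-m^2/M^2}$. By detailed balance, the ratio of the forbidden rate to the loop rate is

$$\epsilon=\left(1+\frac{\lambda'^2}{2\lambda^2}\right)\beta\left(\frac Mm\right)^3\left(\frac\lambda{MC}\right)^2e^{-2(M-m)/T}.\tag{9}$$

This is below $10^{-3}$ for the LH points when $m/T\ge15$, and for the RH points when $m/T\ge20$. Both conditions hold at freeze-out.

A slightly heavier $N$ decays into $\Phi$ and a neutrino. The stable $\Phi$ makes up a fraction of order $(MC/\lambda)^2$ of the DM, at most a few times $10^{-3}$. Scattering on neutrinos through the same loop maintains kinetic equilibrium, with a rate of order $C^2T^6/m^3$ that far exceeds the Hubble rate.

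We close this section with estimates of the signatures. In the RH scenario a coupling $|\Phi|^2|H|^2$ of order $0.03$ thermalizes the new sector. Contact is lost at a temperature $T_d\sim M/15$. Between $T_d$ and freeze-out, the number of entropy degrees of freedom $g_s$ stays between about 80 and 107. The two temperatures therefore differ by at most 10%, and Eq. (7) applies to that accuracy. As in Ref. [6], the thermalized $\nu_R$ contributes

$$\Delta N_{\rm eff}=0.047\,[106.75/g_s(T_d)]^{4/3}\simeq0.05\text{–}0.07.$$

In the LH scenario the signal is a neutrino line at energy $m$, whose thermal strength lies below the limits compiled in Ref. [16] at the masses of Table I. The decay $Z\to NN$ adds at most $\theta^4\simeq0.002$ neutrino species to the invisible width. The Higgs portal couplings of the light scalars must lie below about $10^{-2}$, and their masses must be tuned against $M_D$.

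## III. Mass bound

More mediators, or mixing among them, might be expected to enhance the loop. We now show that they cannot. Let $\|\lambda\|$ be the largest singular value of $\lambda_{ab}$, and let $Y^2=\sum_{\alpha ai}|y_{\alpha ai}|^2$. For any number of flavors and mediators, and for every $E<M$,

$$\|C\|\le\frac{\|\lambda\|Y^2}{8\pi^2}\max_{\mu\ge0}\mu I(M,\mu)\le\kappa\,\frac{\|\lambda\|Y^2}{16\pi^2M}\frac{\arcsin^2r}{r^2},\tag{10}$$

where

$$\kappa=\max_{t>0}\frac{2t\,(1-t^2+t^2\ln t^2)}{(1-t^2)^2},\qquad1.131<\kappa<1.133.\tag{11}$$

The first inequality is optimal for every $r$. The second becomes an equality as $r\to0$.

To prove the first inequality, fix $i$ and $k$ in Eq. (3). Define $A_{\alpha a}=y_{\alpha ai}D_a$ and $A'_{\alpha a}=y_{\alpha ai}D_a^*$. These matrices have the same Frobenius norm, so

$$\|A\lambda A'^T\|\le\|\lambda\|\,\|A\|\,\|A'\|=\|\lambda\|\sum_{\alpha a}|y_{\alpha ai}|^2|D_a|^2.\tag{12}$$

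The weight $m_i/(k^2+m_i^2)$ is non-negative. Integrating and summing over $i$ gives

$$\|C\|\le\frac{\|\lambda\|}{8\pi^2}\sum_{\alpha ai}|y_{\alpha ai}|^2\,m_iI(M_a,m_i).\tag{13}$$

By Eq. (5), $I$ decreases with $M_a$, and the first inequality follows.

Equality holds for one scalar of mass $M$ and one Majorana fermion at the maximizing $\mu$. It also holds for a Dirac fermion $N$ of the same mass. Take two scalars of mass $M$, coupled to $N$ and $N^c$ respectively with strength $Y/\sqrt2$, and let $\lambda_{12}=\lambda_{21}=\lambda$ be the only entries. The two off-diagonal terms of Eq. (3) reproduce the Majorana result. The mechanism thus needs a chirality flip in the loop, but not a Majorana mediator.

For the second inequality we expand Eq. (5) in $s$. With $t=\mu/M$,

$$\mu I(M,\mu)=\sum_{n\ge0}\frac{(n!)^2\,s^n\,R_n(t)}{(2n+2)!\,M^{2n+1}},\qquad R_n(t)=(2n+2)\,t\int_0^1\frac{u^{2n+1}\,du}{[u+(1-u)t^2]^{n+1}}.\tag{14}$$

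All terms are positive and $R_n(1)=1$, so it suffices to show $R_n\le\kappa$. Substitute $u=1/(1+z/t)$ and define $Q(z)=(1+zt)(1+z/t)$. Then

$$R_n=(2n+2)\int_0^\infty\frac{Q^{-n-1}\,dz}{1+z/t}=\int_0^\infty\frac{2(1+zt)}{Q'}\,\frac{d}{dz}\left(-Q^{-n-1}\right)dz,$$

where $Q'=t+1/t+2z$. Integration by parts gives

$$R_n(t)=\frac{2t}{1+t^2}+2(t^2-1)\int_0^\infty\frac{dz}{Q'^2\,Q^{n+1}}.\tag{15}$$

For $t\le1$ this is at most 1. For $t\ge1$ it decreases with $n$, because $Q\ge1$. Hence $R_n\le\max_tR_0$. Direct integration shows that $R_0$ is the function maximized in Eq. (11).

To locate the maximum, write $R_0=2\int dz\,(1+zt)^{-1}(1+z/t)^{-2}$. The integrand, including the Jacobian, is log-concave in $(\ln z,\ln t)$. Marginals of log-concave functions are log-concave [17], so $\ln R_0$ is concave in $\ln t$. At $t=2,\ 2.1,\ 2.2$ one has $R_0=1.13119,\ 1.13194,\ 1.13159$. The maximum therefore lies between 2 and 2.2, and extending the two chords gives $\kappa<1.133$. This completes the proof.

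Since $\arcsin r\le\pi r/2$, Eq. (10) implies $\|C\|\le\kappa\|\lambda\|Y^2/(64M)$. In a loop portal the pairs that annihilate at freeze-out lie below the $\Phi\Phi$ threshold, so Eq. (7) gives

$$m<M\lesssim43\,\|\lambda\|Y^2\ {\rm GeV},\tag{16}$$

to the accuracy of the thermal cross section. DM above a TeV thus needs $\|\lambda\|Y^2\gtrsim23$, whatever the mediator content. At equal $r$, the simple spectrum of Table I already comes within a factor $\kappa$ of the optimum.

The proof also covers the box in which a scalar is exchanged between the two DM legs. For DM at rest, that scalar carries the Euclidean momentum $(k_4,\mathbf k+\mathbf p_1)$ and only makes $\lambda_{ab}$ depend on $k$. Equation (12) is pointwise in $k$, so Eq. (10) holds with $\sup_k\|\lambda(k)\|$.

## IV. Neutrino mass

Equations (1) and (2) conserve $L$, so no Majorana neutrino mass arises at any order. The same holds in an incoherent DM gas, where $\langle\varphi^2\rangle=0$. The observed masses can be of Dirac type, with Yukawa couplings too small to affect our results.

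The real scalar of Ref. [1] lacks this protection. Closing its legs generates a term $\frac12b\,\Phi^{\dagger2}$, with $|db/d\ln\mu_R|=\lambda m^2/8\pi^2$, where $\mu_R$ is the renormalization scale. Inserting $b$ in the triangle in place of the vertex $2\lambda$ gives $m_\nu=bC(0)/2\lambda$, with $C(0)$ the amplitude at $s=0$. A real scalar has $\sigma v=|C|^2/8\pi$, so the abundance requires $|C|\simeq(4.8\ {\rm TeV})^{-1}$. Each e-fold of running then shifts the neutrino mass by

$$|\Delta m_\nu|=\frac{|C(0)|\,m^2}{16\pi^2}\sim1\ {\rm keV}\left(\frac m{\rm GeV}\right)^2.\tag{17}$$

This is about 10 eV already at $m=100$ MeV, and it must be cancelled by hand.

The Majorana DM $\chi$ of Ref. [1] is unstable. Its mediators couple only to the Weyl field $\psi=Y_\chi\chi+Y_\nu\nu$, so no symmetry distinguishes $\chi$ from $\nu$. In the contact limit the boxes generate the single operator $\frac14G(\psi\psi)(\psi^\dagger\psi^\dagger)$, which contains

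$$\tfrac14GY_\chi^2Y_\nu^2\,(\chi\chi)(\nu^\dagger\nu^\dagger)+\tfrac12GY_\chi Y_\nu^3\,(\chi\nu)(\nu^\dagger\nu^\dagger)+{\rm h.c.}$$

The first term gives the $s$-wave rate $\sigma v=G^2Y_\chi^4Y_\nu^4m_\chi^2/16\pi$. The second gives $\chi\to3\nu$ with the kinematics of muon decay, and $\Gamma=G^2Y_\chi^2Y_\nu^6m_\chi^5/(6144\pi^3)$. Therefore

$$\Gamma=\left(\frac{Y_\nu}{Y_\chi}\right)^2\frac{m_\chi^3\,\sigma v}{384\pi^2}.\tag{18}$$

For the values $Y_\nu/Y_\chi=0.2$ and $m_\chi\ge10$ MeV used there, a thermal $\sigma v$ implies a lifetime below $10^{-4}$ s.

## V. Lepton universality

In the LH scenario the mediators also correct the $W\tau\nu$ vertex. Write

$$\Psi_R^0=\sum_iU_iN_{iR},\qquad\Psi_L^0=\sum_iV_iN_{iL},\qquad S_R=\sum_iw_iN_{iR},$$

where $S$ is the normalized combination of the $S_j$ that couples to the Higgs. Then $y_{ai}=y_aU_i$, and the vectors $U$, $V^*$ and $w$ are orthonormal. The charged current of the doublet is $\sum_i\overline{N_i}\gamma^\mu(V_i^*P_L+U_i^*P_R)\Psi^-$.

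Let $G_i=1/(k^2+m_i^2)$ and $G_D=1/(k^2+M_D^2)$, and abbreviate $\langle X\rangle=\sum_a|y_a|^2\int_kX/(k^2+M_a^2)$. We route the external momentum through the fermion line and drop terms of order $m_\tau^2/M_D^2$. The two wave-function corrections and the vertex correction are

$$z_\tau=\left\langle(\tfrac12k^2+M_D^2)G_D^2\right\rangle,\qquad z_\nu=\sum_i\left\langle|U_i|^2(\tfrac12k^2+m_i^2)G_i^2\right\rangle,$$

$$z_W=\sum_i\left\langle(\tfrac12k^2|U_i|^2+U_iV_i^*m_iM_D)\,G_iG_D\right\rangle.\tag{19}$$

In $d$ dimensions the factor $\frac12$ is $1-2/d$ in all three. Gauge boson self-energies cancel between flavors, so $|g_\tau/g_\mu|^2=1-\delta$ with $\delta=z_\tau+z_\nu-2\,{\rm Re}\,z_W$. Using $\sum|U_i|^2=\sum|V_i|^2=1$, this combination is a convergent sum of squares:

$$\delta=\sum_i\left\langle\tfrac12k^2|U_i|^2(G_i-G_D)^2+|m_iU_iG_i-M_DV_iG_D|^2\right\rangle\ge0.\tag{20}$$

Additional singlets or phases therefore cannot cancel the effect. This remains true if the Higgs coupling omitted from Eq. (2) is restored.

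We now relate $\delta$ to $C$. The mass terms of Eq. (2) give $m_iU_i=M_DV_i$ and $m_iV_i=M_D(U_i+\theta w_i)$. With $\Delta_i=m_i^2-M_D^2$, it follows that $\Delta_iU_i=\theta M_D^2w_i$. Orthogonality then yields

$$\sum_im_iU_i^2=M_D\sum_iU_iV_i=0,\qquad\sum_im_i\Delta_iU_i^2=\theta M_D^3\sum_iV_iw_i=0.$$

From the identity $G_i=G_D-\Delta_iG_D^2+\Delta_i^2G_D^2G_i$, the fermion line in Eq. (3) is exactly

$$\sum_iU_i^2m_iG_i=\theta^2\omega\sum_iw_i^2m_iG_i,\qquad\omega=M_D^4G_D^2\le1.\tag{21}$$

For a single $S$ much lighter than $M_D$, the light state has $|w_1|^2=1/(1+\theta^2)$, and $\omega\simeq1$ in the relevant range of $k$. This gives the coupling $Y$ used in section II.

Inserting the same relations in Eq. (20), and applying Eq. (12) to the amplitude, we find

$$\delta=\theta^2\sum_{a,i}|y_aw_i|^2f_\delta(M_a,m_i),\qquad|C|\le2\|\lambda\|\,\theta^2\sum_{a,i}|y_aw_i|^2f_C(M_a,m_i),\tag{22}$$

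where

$$f_\delta(M_a,\mu)=\int_k\frac{\omega\,(\frac12k^2+\mu^2)}{(k^2+\mu^2)^2(k^2+M_a^2)},\qquad f_C(M_a,\mu)=\int_k\frac{\omega\,\mu\,|D_a|^2}{k^2+\mu^2}.$$

The same non-negative weights appear in both sums, so

$$\delta\ge\frac{|C|}{2\|\lambda\|}\,\min_{a,i}\frac{f_\delta(M_a,m_i)}{f_C(M_a,m_i)}.\tag{23}$$

The Yukawa couplings and mixing angles have dropped out. The bound is optimal: it is saturated as $\theta\to0$ by one scalar and one singlet fermion whose masses attain the minimum.

To make it explicit, suppose that all mediators except the doublet-like states are lighter than $\Lambda\ll M_D$. The doublet-like states carry a weight $\sum|w_i|^2=O(\theta^2)$. They change the bound by a relative amount of order $\theta^2(M/M_D)\ln(M_D/M)$, which we neglect. For the light states, section III gives $16\pi^2f_C\le\kappa\pi^2/(8M)$. The function $f_\delta$ decreases with both masses. With $\rho=M_D^2/\Lambda^2$,

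$$32\pi^2f_\delta\ge\int_0^\infty\frac{\rho^2\,dx}{(x+\rho)^2}\left[\frac1{1+x}-\frac1{(1+x)^3}\right]\ge\frac{\rho^2\ln\rho}{(\rho-1)^2}-\frac\rho{\rho-1}-\frac12\ge\ln\rho-\frac32.\tag{24}$$

Combining Eqs. (7), (23) and (24), a thermal relic requires

$$\delta\gtrsim\frac{7\times10^{-5}}{\|\lambda\|}\left(\frac M{\rm GeV}\right)\left(\ln\frac{M_D^2}{\Lambda^2}-\frac32\right).\tag{25}$$

For $m_N=M\ll M_D$ the inequalities in Eq. (24) become equalities, and

$$\delta\simeq\frac{Y^2}{32\pi^2}\left(\ln\frac{M_D^2}{M^2}-\frac32\right).$$

This gives the last column of Table I.

When the mediator pairs are too heavy to be emitted in tau decay, $\delta$ is the fractional deficit of the leptonic tau widths. For lighter mediators, real emission compensates part of it. The average $g_\tau/g_\mu=1.0010\pm0.0014$ [18] implies $\delta<3.6\times10^{-3}$ at $2\sigma$, which both LH points satisfy.

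For $M_D=1$ TeV and $\Lambda\le30$ GeV, Eq. (25) then requires $m<M\lesssim9\|\lambda\|$ GeV, however large the Yukawa couplings are. For the spectrum $m_N=M=2m$ with $\lambda=4$, the limit is reached near $m=5$ GeV. A tenfold improvement in the measurement would test both LH points at the level of $\delta$, and would test the 1 GeV point directly.

## VI. Discussions

We have constructed gauge-invariant neutrino portals in which stable DM freezes out through a loop, without inducing a neutrino mass. With right-handed neutrinos they reach hundreds of GeV, more than two orders of magnitude above the sub-GeV range considered before. Equation (10) gives the largest possible triangle amplitude, which Dirac and Majorana mediators attain equally. With left-handed neutrinos, Eq. (23) ties the relic density to a decrease of the weak coupling of the tau.

The bounds hold at one loop, and the RH couplings in Table I are large enough that higher orders and nearby Landau poles deserve study. Equation (10) does not cover DM with its own Yukawa couplings, and an $s$-channel resonance could make the effective $\|\lambda\|$ large. Equation (23) is specific to the completion in Eq. (2). We have not built a stable fermionic version, solved the Boltzmann equations numerically, or recast collider searches for the doublet.
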